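\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\y{\mathbf y}
\def\z{\mathbf z}

\begin{document}

\title{Explicit expectations for branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pavlov--Troitsky theorem describes branched coverings $Y\to X$ by
Hilbert $C(X)$-module structures on $C(Y)$ and by conditional
expectations of finite index. Chirvasitu showed that it fails for
general compact Hausdorff spaces, and proved it for metrizable $X$ by a
selection theorem. We prove it under a weaker hypothesis from one
explicit recursion, which gives the best possible constant. A version
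valid for all compact Hausdorff spaces follows.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to write down a conditional expectation for a branched
covering by a formula, and so to obtain an elementary proof of the main
theorem of Pavlov and Troitsky \cite{PT}, in a corrected form.

Throughout, $p:Y\to X$ is a continuous surjection of compact Hausdorff
spaces and $N=\sup_x\#p^{-1}(x)$. We regard $C(X)$ as a subalgebra of
$C(Y)$ by means of $p$; every unital inclusion arises in this way.
Consider three properties.
\begin{enumerate}[\rm 1)]
\item The map $p$ is a \emph{branched covering}: it is open and
$N<\infty$.
\item The $C(X)$-module $C(Y)$ has a $C(X)$-valued inner product making
it a Hilbert module with norm equivalent to the supremum norm (see
Remark \ref{rk:norm}).
\item There is a conditional expectation $E:C(Y)\to C(X)$ (a positive
unital $C(X)$-linear map) which is \emph{topologically of index-finite
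type} \cite{BDH}: for some constant $K$ one has $K\,E(f)\ge f$ for all
$f\ge0$.
\end{enumerate}

According to \cite[Theorem 1.1]{PT}, these properties are always
equivalent. \emph{In that generality the statement is false}, as
Chirvasitu discovered \cite[Theorem A]{Ch2}; Example \ref{ex:12} contains
a complete refutation. So one has to add a hypothesis or to modify the
properties, and we prove a theorem of each kind. Call a $C^*$-algebra
$B\supset C(X)$ \emph{countably generated over $C(X)$} if it is
generated by $C(X)$ and a countable set.

\begin{teo}\label{teo:main}
The implications {\rm 3)$\Rightarrow$2)$\Rightarrow$1)} always hold. All
three properties are equivalent, and one can take $K=2^{N-1}$ in
{\rm 3)}, in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $C(Y)$ is countably generated over $C(X)$;
\item $X$ is metrizable or, more generally, hereditarily Lindel\"of;
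\item $N\le2$.
\end{enumerate}
\end{teo}

\begin{proof}
Combine Proposition \ref{prop:32} for 3)$\Rightarrow$2), Theorem
\ref{teo:21} for 2)$\Rightarrow$1), and Theorem \ref{teo:13} for
1)$\Rightarrow$3).
\end{proof}

\begin{teo}\label{teo:general}
For arbitrary compact Hausdorff spaces $X$ and $Y$ the following are
equivalent:
\begin{enumerate}[\rm (i)]
\item $p$ is a branched covering;
\item property {\rm 2)} holds with $B$ in place of $C(Y)$, for every
$C^*$-algebra $C(X)\subset B\subset C(Y)$ countably generated over
$C(X)$;
\item property {\rm 3)} holds for every such $B$.
\end{enumerate}
\end{teo}

This is derived from Theorem \ref{teo:main} at the end of Section
\ref{sec:exp}.

The difficulty lies in 1)$\Rightarrow$3). The argument of
\cite[Theorem 4.3]{PT} glues weights over the strata
$\{x:\#p^{-1}(x)=k\}$ by partitions of unity. Near a point of a lower
stratum it gives all sheets equal mass, whatever weights that point has
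already received, so continuity can be lost. The closest valid result is
\cite[Theorem A]{Ch1}, which yields 1)$\Rightarrow$3) for metrizable $X$.
It also covers non-commutative subhomogeneous bundles, which we do not
treat. Its proof, like that of its Banach bundle analogue \cite{Ch3},
rests on a Michael-type selection theorem. For case (c) compare
\cite[Proposition 3.7]{BG}, and for further results on non-metrizable
bases see \cite{Ch2}.

Our construction needs no selection theorem, gluing or approximation.
Choose two points of a fiber with probability inversely proportional to
their distance, discard one of them by tossing a fair coin, and repeat
until one point is left. Then $E(f)$ is the mean value of $f$ at that
point. Each point survives each round with probability at least $1/2$,
which bounds the index. If some points nearly coincide, one of them is
almost certain to be discarded first, which gives continuity. The device
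of weighting by inverse distances comes from Shepard's interpolation
method \cite{Sh}.

Section \ref{sec:weights} makes this construction precise. Sections
\ref{sec:mod} and \ref{sec:exp} treat modules and expectations
respectively and finish the proofs, which use no result of the papers
cited above. Section \ref{sec:ex} is not needed for the proofs. It shows
that $2^{N-1}$ cannot be lowered, and that in general neither
1)$\Rightarrow$2) nor 2)$\Rightarrow$3) holds. The failure of
2)$\Rightarrow$3) appears to be new.

\section{Branched coverings and weights}\label{sec:weights}

Let $Y_n\subset Y^n$ be the compact space of tuples $\y=(y_1,\dots,y_n)$
whose entries lie in one fiber of $p$. Repeated entries are allowed.

\begin{dfn}\label{dfn:mu}
A \emph{gauge} for $p$ is a continuous symmetric function
$d:Y\times Y\to[0,\infty)$ such that, for $y,z$ in the same fiber,
$d(y,z)=0$ if and only if $y=z$. For example, a compatible metric on $Y$
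is a gauge.

Given a gauge, define a probability measure $\mu_F$ on each non-empty
finite subset $F$ of a fiber. Put $\mu_{\{y\}}=\delta_y$, and for
$\#F\ge2$ put
\begin{equation}\label{eq:mu}
\mu_F=\sum_{y\in F}\lambda_F(y)\,\mu_{F\setminus\{y\}},\qquad
\lambda_F(y)=\frac{\sum_{z\ne y}d(y,z)^{-1}}{\sum_{u\ne v}d(u,v)^{-1}}.
\end{equation}
Here $z$ runs over $F\setminus\{y\}$ and $(u,v)$ over the ordered pairs
of distinct points of $F$, so that $\sum_y\lambda_F(y)=1$.
\end{dfn}

\begin{lem}\label{lem:mu}
These measures have the following properties.
\begin{enumerate}[\rm (i)]
\item If $\#F=n$ and $y\in F$, then $\mu_F(\{y\})\ge2^{1-n}$.
\item For $f\in C(Y)$ and $n\ge1$, the function
$M_n(\y)=\int f\,d\mu_{\{y_1,\dots,y_n\}}$ is continuous on $Y_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$; the case $n=1$ is clear.

(i) By symmetry of $d$, each term of the numerator of $\lambda_F(y)$
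occurs twice in the denominator. Hence $\lambda_F(y)\le1/2$, and
$\mu_F(\{y\})\ge(1-\lambda_F(y))\,2^{2-n}\ge2^{1-n}$.

(ii) Let $g_j(\y)$ be the value of $M_{n-1}$ at $\y$ with its $j$-th
entry deleted. The functions $g_j$ are continuous and bounded, and
\begin{align}
M_n(\y)&=\sum_j\lambda_j(\y)g_j(\y)
 &&\text{if the entries of $\y$ are distinct,}\label{eq:dist}\\
M_n(\y)&=g_j(\y)
 &&\text{if $y_j=y_k$ for some $k\ne j$,}\label{eq:rep}
\end{align}
where $\lambda_j(\y)=\lambda_{\{y_1,\dots,y_n\}}(y_j)$. By
\eqref{eq:dist}, $M_n$ is continuous on the open set of tuples with
distinct entries.

Let $\z$ be any other tuple, let $J\ne\varnothing$ be the set of indices
$j$ with $z_j=z_k$ for some $k\ne j$, and let $\y\to\z$. For $j\in J$ we
have $g_j(\y)\to g_j(\z)=M_n(\z)$. For $j\notin J$ the numbers
$d(y_j,y_k)$, $k\ne j$, stay away from zero. Therefore near $\z$ the case
\eqref{eq:rep} occurs only with $j\in J$. In the case \eqref{eq:dist} we
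have $\lambda_j(\y)\to0$ for $j\notin J$, because the numerator stays
bounded and the denominator tends to infinity. In both cases
$M_n(\y)\to M_n(\z)$.
\end{proof}

Openness of $p$ lets us pass from tuples to fibers.

\begin{lem}\label{lem:descent}
Let $p$ be a branched covering, $h$ a function on $X$, and $M\in C(Y_N)$.
Suppose that $h(x)=M(\y)$ whenever $\{y_1,\dots,y_N\}=p^{-1}(x)$. Then
$h$ is continuous.
\end{lem}

\begin{proof}
Let $W\subset Y_N$ consist of the tuples listing a whole fiber. If $\y$
omits a point $y$ of its fiber, take disjoint open sets $V\ni y$ and
$V'\supset\{y_1,\dots,y_N\}$. The tuples with entries in $V'$ lying over
the open set $p(V)$ form a neighborhood of $\y$ which misses $W$. So $W$
is compact, and the continuous surjection $W\to X$ is a quotient map. The
pull-back of $h$ to $W$ is the continuous function $M|_W$.
\end{proof}

\begin{lem}\label{lem:gauge}
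In cases {\rm (a)} and {\rm (b)} of Theorem \ref{teo:main}, a branched
covering has a gauge.
\end{lem}

\begin{proof}
It is enough to find $f_1,f_2,\ldots\in C(Y)$ which together separate the
points of each fiber. After scaling to $\|f_m\|\le1$, we can then take
$d(y,z)=\sum_m2^{-m}|f_m(y)-f_m(z)|$. In case (a) the generators will do,
since the functions in $C(X)$ are constant on fibers.

In case (b) let $X_k=\{x:\#p^{-1}(x)=k\}$. For $x\in X_k$ choose
$f_x\in C(Y)$ with the values $1,\dots,k$ on $p^{-1}(x)$. It takes at
least $k$ values on each fiber over the open neighborhood
$U_x=\bigcap_{j=1}^kp(\{|f_x-j|<1/2\})$ of $x$. So it is injective on
each fiber over $U_x\cap X_k$. For each $k$, countably many $U_x$ cover
$X_k$; take the corresponding $f_x$.
\end{proof}

\section{Hilbert $C^*$-modules and branched coverings}\label{sec:mod}

In this section we assume 2). Thus there are an inner product, linear in
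the second variable, and constants $\alpha,\beta>0$ with
\begin{equation}\label{eq:equiv}
\alpha\|f\|^2\le\|\<f,f\>\|\le\beta\|f\|^2,\qquad f\in C(Y).
\end{equation}
Write $\|f\|_x$ for the maximum of $|f|$ on $p^{-1}(x)$. The following
localization is standard.

\begin{lem}\label{lem:local}
One has $\alpha\|f\|_x^2\le\<f,f\>(x)\le\beta\|f\|_x^2$ for all
$f\in C(Y)$ and $x\in X$.
\end{lem}

\begin{proof}
Apply \eqref{eq:equiv} to $f\xi$ and take the infimum over $\xi\in C(X)$
with $0\le\xi\le1$ and $\xi(x)=1$. By Urysohn's lemma
$\inf\|\xi^2\<f,f\>\|=\<f,f\>(x)$. Likewise $\inf\|f\xi\|=\|f\|_x$,
because for any $\e>0$ we may choose $\xi$ to vanish on the compact set
$p(\{|f|\ge\|f\|_x+\e\})$, which misses $x$.
\end{proof}

The next proof adapts that of \cite[Theorem 5.6]{PT} from expectations to
arbitrary inner products.

\begin{teo}\label{teo:21}
Property {\rm 2)} implies that $p$ is a branched covering.
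\end{teo}

\begin{proof}
By Lemma \ref{lem:local}, $p(\{f\ne0\})=\{\<f,f\>>0\}$ is open for each
$f\in C(Y)$. The sets $\{f\ne0\}$ form a base of $Y$, so $p$ is open.

Given $n$ points of a fiber $p^{-1}(x)$, choose $f_1,\dots,f_n\in C(Y)$
with disjoint supports and $\|f_k\|=\|f_k\|_x=1$. For
$s\in\{\pm1\}^n$ the function $h_s=\sum_ks_kf_k$ has norm one. Hence
\[
n\alpha\le\sum_k\<f_k,f_k\>(x)=2^{-n}\sum_s\<h_s,h_s\>(x)\le\beta,
\]
and $N\le\beta/\alpha$.
\end{proof}

\begin{rk}\label{rk:norm}
The wording of \cite[Theorem 1.1]{PT} asks only for completeness in 2),
while the equivalence of norms is stated in \cite[Theorem 4.3]{PT}. For
the inner products $E(\bar fg)$ used there, the two requirements agree by
the open mapping theorem. For arbitrary inner products the equivalence
has to be required. Indeed, if $X$ is a point and $Y=[0,1]$, then
$N=\infty$, and yet $C(Y)$ is isomorphic to $\ell^2$ as an abstract
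vector space.
\end{rk}

\section{Conditional expectations and branched coverings}\label{sec:exp}

We first record the easy direction of \cite[Theorem 1]{FK}.

\begin{prop}\label{prop:32}
If $E$ is as in {\rm 3)}, then $\<f,g\>=E(\bar fg)$ is as in {\rm 2)}.
\end{prop}

\begin{proof}
Since $E$ is positive and unital and $K\,E(|f|^2)\ge|f|^2$, we have
$K^{-1}\|f\|^2\le\|E(|f|^2)\|\le\|f\|^2$.
\end{proof}

\begin{teo}\label{teo:13}
Let $p$ be a branched covering which has a gauge or has $N\le2$. Then
{\rm 3)} holds with $K=2^{N-1}$. In particular, this is so for branched
coverings in cases {\rm (a)--(c)} of Theorem \ref{teo:main}.
\end{teo}

\begin{proof}
If there is a gauge, put
\[
E(f)(x)=\int f\,d\mu_{p^{-1}(x)}.
\]
This function is continuous by Lemmas \ref{lem:mu}(ii) and
\ref{lem:descent}. As $\mu_{p^{-1}(x)}$ is a probability measure on
$p^{-1}(x)$, the map $E$ is positive, unital and $C(X)$-linear. For
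$f\ge0$, Lemma \ref{lem:mu}(i) gives $E(f)(p(y))\ge2^{1-N}f(y)$.

If $N\le2$, let $E(f)(x)$ be the arithmetic mean of $f$ over $p^{-1}(x)$.
Lemma \ref{lem:descent} applies with $M(\y)=\frac1N\sum_jf(y_j)$, and we
can take $K=N=2^{N-1}$. The last assertion follows from Lemma
\ref{lem:gauge}.
\end{proof}

Theorem \ref{teo:main} is now proved.

\begin{proof}[Proof of Theorem \ref{teo:general}]
An intermediate algebra $B=C(Z)$ corresponds to a factorization
$p=q\circ r$ into continuous surjections $r:Y\to Z$ and $q:Z\to X$. We
have $q(V)=p(r^{-1}(V))$ and $q^{-1}(x)=r(p^{-1}(x))$. So if $p$ is a
branched covering, then so is $q$, and Theorem \ref{teo:main}(a) gives
(i)$\Rightarrow$(iii). Proposition \ref{prop:32} gives
(iii)$\Rightarrow$(ii).

Assume (ii). By Theorem \ref{teo:21}, $q$ is a branched covering whenever
$B$ is countably generated over $C(X)$. Any $f\in C(Y)$ lies in such a
$B$, so $p(\{f\ne0\})=q(\{z\in Z:f(z)\ne0\})$ is open. Thus $p$ is open.
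If $N=\infty$, choose for each $n$ a function $f_n\in C(Y)$ taking at
least $n$ values on some fiber. For the algebra generated by $C(X)$ and
all the $f_n$, the fibers of $q$ have unbounded cardinality, which is
impossible.
\end{proof}

\section{Spaces of finite sets. Examples}\label{sec:ex}

For a compact Hausdorff space $T$, let $\exp_NT$ be the space of its
non-empty subsets with at most $N$ points. Its (Vietoris) topology is
generated by the sets $\{F:F\subset V\}$ and
$\{F:F\cap V\ne\varnothing\}$ with $V$ open. It is Hausdorff and is a
continuous image of $T^N$. A continuous map $X\to\exp_NT$,
$x\mapsto F_x$, defines a closed subspace and a projection
\begin{equation}\label{eq:inc}
Y=\{(x,t):t\in F_x\}\subset X\times T,\qquad p(x,t)=x.
\end{equation}
This is a branched covering, since $p$ maps $Y\cap(U\times V)$ onto
$U\cap\{x:F_x\cap V\ne\varnothing\}$. The use of such coverings in this
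problem is due to Chirvasitu \cite{Ch2,Ch3}.

Call a linear map $E:C(Y)\to C(X)$ \emph{fiberwise} if $E(f)(x)$ depends
only on the restriction of $f$ to $p^{-1}(x)$. For an inner product as in
2), the map $f\mapsto\<1,f\>$ is fiberwise by Lemma \ref{lem:local} and
the Cauchy--Schwarz inequality. By Proposition \ref{prop:32}, so is every
$E$ as in 3).

\begin{ex}[The constant is sharp]
It is known that the natural lower bound for $K$, here $N$, is not always
attained for $C^*$-bundles \cite[Theorem A]{Ch1}. We show that
$K\ge2^{N-1}$ for $X=\exp_N[0,1]$ and $F_x=x$.

An expectation as in 3) has the form
$E(f)(F)=\sum_{t\in F}\nu_F(t)f(F,t)$, with weights $\nu_F(t)\ge1/K$ of
sum one. Let $c_n$ be the infimum of the weights over all $n$-point sets.
Let $\#F=n<N$ and $t\in F$. Apply $E$ to a continuous function of the
second coordinate which equals $1$ near $t$ and $0$ near
$F\setminus\{t\}$. Continuity of the result gives
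\[
\nu_F(t)=\lim_{s\to t,\ s\ne t}
\bigl(\nu_{F\cup\{s\}}(t)+\nu_{F\cup\{s\}}(s)\bigr)\ge2c_{n+1}.
\]
Hence $1=c_1\ge2^{N-1}c_N\ge2^{N-1}/K$.
\end{ex}

From now on $N=3$, and $T=D\cup\{\infty\}$ is the one-point
compactification of an uncountable discrete space $D$. For $t\in D$ let
$e_t\in C(Y)$ be the indicator of the clopen set $Y\cap(X\times\{t\})$.
The next lemma is a free set argument of a familiar kind; compare
\cite[Section 2]{AM}.

\begin{lem}\label{lem:free}
In the setting \eqref{eq:inc}, let $T^3\to X$,
$(a,b,c)\mapsto[a,b,c]$, be a continuous map with
\[
F_{[a,b,c]}=\{a,b,c\},\qquad[a,a,c]=[a,c,c].
\]
Let $E$ be fiberwise with $E(1)=1$, and let $\e>0$. Then there is a
three-point subset of $D$ such that $|E(e_b)([a,b,c])|<\e$ for each of
its orderings $(a,b,c)$.
\end{lem}

\begin{proof}
Put $g_t(a,b,c)=E(e_t)([a,b,c])$ for $t\in D$. By continuity at
$(\infty,\infty)$, there is a finite set $S_t\subset D$ containing $t$
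such that $g_t(t,\cdot,\cdot)$ and $g_t(\cdot,\cdot,t)$ both have
oscillation less than $\e/2$ on $(T\setminus S_t)^2$.

Choose a countably infinite set $P\subset D$, and then a countably
infinite set $Q\subset D$ disjoint from $\bigcup_{t\in P}S_t$. Next
choose, in this order,
\[
w\in D\setminus\bigcup_{t\in P\cup Q}S_t,\qquad
v\in Q\setminus S_w,\qquad u\in P\setminus(S_v\cup S_w).
\]
The points $u,v,w$ are distinct, and $s\notin S_t$ for any two different
points $s,t$ among them.

Let $(a,b,c)$ be any ordering of these points. We have $e_a+e_b+e_c=1$ on
the fiber over $[a,b,c]$, and $e_a+e_c=1$ on the fiber over
$[a,c,c]=[a,a,c]$. Applying $E$ and subtracting gives
\[
g_b(a,b,c)=\bigl(g_a(a,c,c)-g_a(a,b,c)\bigr)
+\bigl(g_c(a,a,c)-g_c(a,b,c)\bigr).
\]
Each bracket has modulus less than $\e/2$.
\end{proof}

\begin{ex}[A branched covering without a Hilbert module
structure]\label{ex:12}
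This example is Chirvasitu's; see \cite[Theorem A]{Ch2} and
\cite[Section 2]{Ch3}. Take $X=\exp_3T$, $F_x=x$ and
$[a,b,c]=\{a,b,c\}$. If 2) held, then $\<1,1\>\ge\alpha$ by Lemma
\ref{lem:local}, and Lemma \ref{lem:free} would apply to
$E(f)=\<1,f\>/\<1,1\>$ with $\e=1/3$. For the resulting set $F$, the
three numbers $E(e_t)(F)$, $t\in F$, would have sum $1$ and moduli less
than $1/3$. So 2) fails, and with it 3).

It would not help to ask only for completeness in 2). Each $x\in X$
contained in $D$ is isolated, and multiplication by its indicator is a
finite rank operator on $C(Y)$, continuous for both norms. The union of
the fibers over these points is dense in $Y$. So if a sequence converges
in both norms, its two limits agree. By the closed graph theorem, any
complete inner product would satisfy \eqref{eq:equiv}.
\end{ex}

\begin{ex}[A Hilbert module structure without an expectation of finite
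index]
Let $X\subset T\times\exp_3T\times T$ be the image of $T^3$ under
$[a,b,c]=(a,\{a,b,c\},c)$, and let $F_x$ be the middle coordinate of $x$.
For $x=[a,b,c]$, abbreviate $f(x,t)$ to $f_t$ and put
\[
\<f,g\>(x)=\overline{f_a}\,g_a+\overline{(f_b-f_a)}\,(g_b-g_a)
+\overline{(f_c-f_b)}\,(g_c-g_b).
\]
The point $x$ determines $a$ and $c$. It also determines $b$ unless
$b\in\{a,c\}$, and the choices $b=a$ and $b=c$ give the same value. So
$\<f,g\>$ is well defined. It is continuous because $T^3\to X$ is a
quotient map. Moreover,
$\frac13\|f\|_x^2\le\<f,f\>(x)\le9\|f\|_x^2$, so 2) holds.

An expectation as in 3) would satisfy $E(e_b)([a,b,c])\ge1/K$ for all
$a,b,c\in D$, contrary to Lemma \ref{lem:free}. Thus 2) does not imply
3). This is consistent with \cite[Theorem 1]{FK}, which concerns only
inner products of the form $E(f^*g)$.
\end{ex}

\end{document}
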